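\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\PP}{\mathfrak{P}}

\title{Uniqueness and a Genus Gap for Completely Decomposable Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the field of two elements, a curve with completely decomposable Jacobian is known to have
genus at most $26$. We prove that exactly one curve, a model of the modular curve $X(11)$, attains
this bound, and that all the others have genus at most $19$. We also prove that $X(11)$ is determined
over the field of four elements by its zeta function. The proofs use quaternionic lattices and the
surface of lines on the Fermat cubic threefold.
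\end{abstract}

\section{Introduction}

Curves are smooth, projective and absolutely irreducible. We call a Jacobian completely
decomposable when some isogeny defined over the base field splits it into elliptic curves.
Duursma and Enjalbert \cite{DE} proved that a curve over $\F_2$ with such a Jacobian has at most six
rational points and genus $g\le 26$, improving Serre's estimate $g\le 145$ \cite{Serre}. They also
showed that a model of $X(11)$ reaches $g=26$. Elkies, Howe and Ritzenthaler \cite{EHR} gave a genus
bound over every finite field. For $\F_2$ they reproved $g \le 26$ and found that equality leaves three
possible isogeny classes, one of which contains the Jacobian of $X(11)$. We know of no stronger
result over $\F_2$. Two problems remain.

\begin{description}
\item[(Problem 1)] Find all curves of genus $26$ over $\F_2$ with completely decomposable Jacobian.
\item[(Problem 2)] Find the largest genus below $26$ that occurs.
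\end{description}

We solve the first problem and obtain a bound for the second.

\begin{theorem}
Let $X$ be a curve over $\F_2$ with completely decomposable Jacobian. Then either $g\le 19$ and
$g\ne 17$, or $g=26$. Up to isomorphism over $\F_2$ there is exactly one such curve with $g=26$, and it
is a model of $X(11)$. Its base change is the only curve over $\F_4$ with zeta polynomial
\[
(1+4T+4T^2)^{5}(1+3T+4T^2)^{10}(1+4T^2)^{11}.
\]
\end{theorem}

The extremal curve has five rational points \cite[Section 4]{EHR}. So no curve attains both bounds
of \cite{DE}, and the two other isogeny classes of \cite{EHR} contain no Jacobian. The last assertion
of the theorem is an analogue of the characterization of the Hermitian curve by R\"uck and
Stichtenoth \cite{RS}.

In Section \ref{sec:lat} we map the curve to a principally polarized power of a supersingular
elliptic curve. The use of Hermitian lattices for this purpose follows Serre \cite{LS} and Howe and
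Lauter \cite{HL}. In Section \ref{sec:theta} we show that, for large genus, the theta divisor has a
triple point, and we deduce the genus gap. In Section \ref{sec:fano} we embed a curve of genus $26$ in
a Fano surface and show that it is unique over $\F_4$. The descent to $\F_2$ is in the Addendum.

\section{The explicit formula and a Hermitian lattice} \label{sec:lat}

\subsection{Numbers of points}

From now on the base field is $k=\F_4$, and rational means $k$-rational. A curve $X$ over $k$ has
\emph{type} $(a,b,c)$ if its zeta polynomial is
\[
(1+4T+4T^2)^{a}(1+3T+4T^2)^{b}(1+4T^2)^{c}.
\]
Elliptic curves over $\F_2$ have trace $0,\pm1,\pm2$. Hence a curve over $\F_2$ with completely
decomposable Jacobian acquires a type over $k$, with $g=a+b+c$. The numbers $N_n=\#X(\F_{4^n})$ are
\begin{align*}
N_1&=5+4a+3b, & N_2&=17-8a-b+8c,\\
N_3&=65+16a-9b, & N_4&=257-32a+31b-32c.
\end{align*}
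As in \cite{DE}, we use $N_2\ge N_1$, $N_3\ge N_1$ and $N_4\ge N_2$. They say that
\begin{equation}\label{eq:d}
d_2=3-3a-b+2c,\qquad d_3=5+a-b,\qquad d_4=30-3a+4b-5c
\end{equation}
are non-negative. Since $5d_2+3d_3+2d_4=90-18a$, we obtain

\begin{claim}\label{cl:a5}
We have $a\le5$. If $a=5$, then the type is $(5,10,11)$ and $N_1=N_2=55$.
\end{claim}

\subsection{Unimodular lattices}

Let $E$ be the curve $y^2+y=x^3$ over $k$. Its Frobenius is $-2$, and $E(k)=E(\F_{16})=E[3]$.
The ring $\OO=\mathrm{End}_k(E)$ is the Hurwitz order, which has class number one. Let $\Pi\in\OO$ be
the Frobenius over $\F_2$ and let $\PP=\Pi\OO$. Then $\PP^2=2\OO$ and $\OO/\PP=k$.

\begin{fact}[{\cite[Theorem 1.1]{JK}}]\label{f:power}
An abelian variety over $k$ with Frobenius $-2$ is isomorphic to a power of $E$.
\end{fact}

A principal polarization on such a variety $A$ is therefore the same as a positive definite unimodular
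Hermitian form $h(\varphi,\psi)=\varphi\psi^\dagger$ on the left $\OO$-module $U=\mathrm{Hom}(A,E)$.
Here $\dagger$ is the dual with respect to the polarizations. We call $h(\varphi,\varphi)$ the norm of
$\varphi$. A \emph{root} is a vector of norm $2$. Roots are always counted up to units of $\OO$.

\begin{fact}[\cite{Bachoc}; see \cite{Cohen} for the root systems]\label{f:lat}
Exactly two non-zero unimodular lattices of rank at most five have no vector of norm $1$. One is the
Barnes--Wall lattice $U_4$ of rank four, with $180$ roots. The other, $U_5$, has rank five and $165$
roots, and $h(v,w)$ is zero or a unit for distinct roots $v,w$ of $U_5$.
\end{fact}

The space $U_a/\PP U_a$ is a non-degenerate Hermitian space over $k$. It has $45$ isotropic
projective points for $a=4$ and $165$ for $a=5$. Every root gives such a point.

\begin{claim}\label{cl:roots}
Each isotropic point comes from four mutually orthogonal roots if $a=4$, and from exactly one root if
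$a=5$.
\end{claim}

\begin{proof}
Let $v\equiv w \pmod{\PP U_a}$ represent distinct roots. For the eight units $u\equiv1\pmod\PP$, the
vector $v-uw\in\PP U_a$ has norm at least $4$. So $\mathrm{Re}(h(v,w)\bar u)\le0$ for all eight, and
$h(v,w)=0$. For $a=4$ each point thus has at most four roots, and $180=4\cdot45$. For $a=5$ the root
$r=\Pi^{-1}(v-w)$ would have $|h(r,v)|^2=2$, against Fact \ref{f:lat}.
\end{proof}

\subsection{The map from the curve ($a\le3$)}\label{sec:a3}

\begin{claim}\label{cl:map}
If $a\ge1$, there are a unimodular lattice $U$ of rank $a$, with variety $A$, and a $k$-morphism
$\iota:X\to A$ such that $\deg(\varphi\iota)=4h(\varphi,\varphi)$ for all $\varphi\in U$.
\end{claim}

\begin{proof}
Let $\pi$ be the Frobenius of the Jacobian $J$ and put $t=\pi+\pi^\dagger$. Then $\varepsilon=t(t+3)$
acts as $4$ on the part of trace $-4$ and as $0$ on the other two parts. By Fact \ref{f:power} its
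image is given by a closed immersion $j:E^a\to J$. Since $\varepsilon$ kills the abelian variety
$\ker j^\dagger$, we have $\varepsilon=jGj^\dagger$ for a matrix $G$ over $\OO$, with $Gj^\dagger j=4$.

Give $L=\mathrm{Hom}(E^a,E)$ the form $h$ with Gram matrix $j^\dagger j/4=G^{-1}$. Its dual lattice
satisfies $4L\subset L^*\subset L$, so $L^*$ is integral. Let $U\supset L^*$ be a maximal integral
lattice. Then $U\subset U^*\subset L$. If $U\ne U^*$, there is $w\in U^*\setminus U$ with $\Pi w\in U$.
The rational number $h(w,w)$ lies in $\PP^{-1}$, so it is an integer, and $U+\OO w$ is integral. This
contradicts maximality, so $U$ is unimodular. The inclusion $U\subset L$ gives an isogeny $E^a\to A$.
Compose it with $j^\dagger$ and with an embedding $X\to J$ based at a rational point.
\end{proof}

If $U$ has a vector of norm $1$, then $X$ has a map of degree four to $E$, and $N_2\le36$. By Fact
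\ref{f:lat} this applies for $a=1,2,3$. From $N_1\le N_2\le36$ and $d_3\ge0$, the pair $(b,c)$ is then
at most $(6,4)$, $(7,5)$, $(6,6)$, respectively. For $a=0$, (\ref{eq:d}) gives $b\le5$ and $c\le10$.
Thus
\begin{equation}\label{eq:15}
a\le3\quad\Longrightarrow\quad g\le15.
\end{equation}

\section{The theta divisor}\label{sec:theta}

In this section $U=U_a$, with $a=4$ or $5$.

\subsection{A triple point}

As $A$ has no point of order two, the polarization has a unique symmetric theta divisor $\Theta$. For
pairwise orthogonal non-zero $\varphi_1,\dots,\varphi_a\in U$ we have the numerical equivalence
\begin{equation}\label{eq:frame}
\Theta\equiv\sum_i \varphi_i^*(0)/h(\varphi_i,\varphi_i).
\end{equation}
In particular $\deg\iota^*\Theta=4a$. For a root $v$, the map $v^\dagger:E\to A$ is a closed immersion,
because $h(\varphi,v)=1$ for some $\varphi$. Call its image $E_v$. The reflection
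$\sigma_v=1-v^\dagger v$ preserves the polarization and hence $\Theta$.

The cotangent space of $A$ at $0$ is $U/\PP U$. In orthonormal coordinates, the isotropic tangent
directions are the rational points of $\sum t_i^3=0$. By Claim \ref{cl:roots}, each is the direction of
four curves $E_v$ if $a=4$ and of one if $a=5$.

\begin{claim}\label{cl:triple}
The divisor $\Theta$ has a triple point at $0$, with tangent cone $\sum t_i^3=0$.
\end{claim}

\begin{proof}
Lift the principally polarized variety $A$ to characteristic zero. An odd symmetric theta divisor of
the lift contains $0$ and specializes to $\Theta$. So $0\in\Theta$. The multiplicity of a theta divisor
at a point is at most the dimension $a$ of the abelian variety \cite{Hacon}.

The $\sigma_v$ act on the tangent space as the unitary transvections. These generate the perfect group
$SU_a(2)$, which must therefore fix the leading form of $\Theta$. Invariance under the diagonal
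matrices forces the exponents in each monomial to be congruent modulo $3$. Using also the permutation
matrices, the form is a multiple of $\sum t_i^3$ or of $t_1\cdots t_a$. The latter is not invariant,
since $SU_a(2)$ does not permute the coordinate hyperplanes.
\end{proof}

\begin{claim}\label{cl:count}
If $\iota(X)-\iota(X)\not\subset\Theta$, then $3N_2+s\le36a$. Here $s$ is the number of $P\in X(k)$ for
which $d\iota(P)$ is zero or isotropic.
\end{claim}

\begin{proof}
The condition $\iota(y)-\iota(x)\in\Theta$ defines a symmetric divisor on $X\times X$, of degree
$4a\le20$ on $\{x\}\times X$. For the Frobenius $F$ of $X$ we have $\iota F-\iota=-3\iota$ and
$\iota F^2-\iota=3\iota$. If $3\iota(X)\subset\Theta$, the divisor contains the graphs of $F$ and $F^2$
and their transposes. These have total degree $1+1+4+16>20$, which is impossible.

So $(3\iota)^*\Theta$ is an effective divisor of degree $36a$. The map $3\iota$ sends $X(\F_{16})$ to
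$0$. By Claim \ref{cl:triple}, the divisor has multiplicity at least $3$ at these points, and at least
$4$ at the $s$ points of the statement.
\end{proof}

\begin{claim}\label{cl:tangent}
Let $D$ be the subscheme of length two of $E_v$ at $0$. Let $W\subset A$ be an irreducible subvariety
on which $v$ is not constant. If $W+D\subset\Theta$ as schemes, then $W+E_v\subset\Theta$.
\end{claim}

\begin{proof}
Otherwise, for general $w\in W$, the translate $\Theta-w$ cuts a divisor of degree $h(v,v)=2$ on $E_v$,
and this divisor is $D$. But its class determines $v(w)$. So $v$ is constant on $W$.
\end{proof}

\begin{claim}\label{cl:sweep}
Suppose that $\iota(X)-\iota(X)\subset\Theta$ and $N_1>36$. Then $a=5$. After translating $\iota$ by a
rational point, $\iota(X)+E_v\subset\Theta$ for some root $v$.
\end{claim}

\begin{proof}
A root gives a map $X\to E$ of degree $8$. It cannot ramify at all rational points, as $2N_1>8\cdot9$.
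So $d\iota(P)\ne0$ for some $P\in X(k)$. Translate so that $\iota(P)=0$. Then $\iota(X)\subset\Theta$,
and $d\iota(P)$ is isotropic by Claim \ref{cl:triple}. Let $D$ be the subscheme of length two at $0$ in
this direction. The hypothesis gives $\iota(X)+D\subset\Theta$. By Claim \ref{cl:tangent},
$\iota(X)+E_v\subset\Theta$ whenever $E_v\supset D$.

If $a=4$, there are four orthogonal such roots $v_1,\dots,v_4$. For $i\ge1$ the variety
$\iota(X)+E_{v_1}+\dots+E_{v_i}$ is stable under $D$. Three more applications of Claim \ref{cl:tangent}
give $A\subset\Theta$, which is absurd.
\end{proof}

\subsection{The genus gap ($a=4$)}

Let $X$ have type $(4,b,c)$. By (\ref{eq:d}),
\[
b\le9,\qquad (b+9)/2\le c\le(4b+18)/5 .
\]
Suppose that $N_2=8c-b-15>48$. Then $b\ge7$ and $N_1\ge42$. By Section \ref{sec:a3} the lattice is
$U_4$. Claim \ref{cl:count} gives $\iota(X)-\iota(X)\subset\Theta$, contrary to Claim \ref{cl:sweep}.
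Hence $N_2\le48$, which leaves
\[
(b,c)=(3,6),\ (5,7),\ (6,8),\ (7,8),\ (9,9),\qquad g=13,\ 16,\ 18,\ 19,\ 22.
\]
Suppose that the last case comes from a curve over $\F_2$ whose elliptic factors have traces
$t_1,\dots,t_g$. Since $N_3=N_1$, we have $X(\F_8)=X(\F_2)$, that is, $\sum(t_i^3-7t_i)=6$. But this
sum has $b+c=18$ non-zero terms, each equal to $\pm6$, so it is divisible by $12$. Together with Claim
\ref{cl:a5} and (\ref{eq:15}), this contradiction proves the first assertion of the theorem.

\subsection{Differences lie on the theta divisor ($a=5$)}

For type $(5,10,11)$ we have $N_2=55>36$, so the lattice is $U=U_5$.

\begin{claim}\label{cl:diff}
For a curve of type $(5,10,11)$ we have $\iota(X)-\iota(X)\subset\Theta$.
\end{claim}

\begin{proof}
For $P\in X(k)$ let $e_P(v)$ be the ramification index of $v\iota$ at $P$, and let
$r(P)=\sum_v(e_P(v)-1)$, summed over the $165$ roots. Each $v\iota$ has degree $8$ and $\#E(k)=9$, so
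\begin{equation}\label{eq:ram}
\sum_{P\in X(k)} r(P)\le165\,(72-55)=2805.
\end{equation}
We show that $r(P)\ge42$ if $d\iota(P)$ is zero or isotropic, and $r(P)\ge55$ otherwise. If the claim
failed, Claim \ref{cl:count} would give $s\le15$. The sum in (\ref{eq:ram}) would then be at least
$15\cdot42+40\cdot55=2830$, a contradiction.

Let $t$ be a local parameter at $P$. The kernel of $E(k[t]/t^3)\to E(k)$ is an $\OO$-module of order
$16$. As $\Pi$ squares the formal parameter, this module is isomorphic to $\OO/2\OO$. Expanding
$\varphi(\iota-\iota(P))$ modulo $t^3$ gives a linear map $U\to\OO/2\OO$. It has the form
$\varphi\mapsto h(\varphi,\tau)$ for some $\tau\in U$. Define sets of roots
\[
R=\{v:h(v,\tau)\in\PP\},\qquad Z=\{v:h(v,\tau)\in2\OO\}.
\]
They consist of the roots with $e_P(v)\ge2$ and $e_P(v)\ge3$, so $r(P)\ge|R|+|Z|$. The vector
$d\iota(P)$ is zero or isotropic exactly when $\tau$ has even norm. We identify roots with isotropic
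points. By Fact \ref{f:lat}, distinct roots that are orthogonal modulo $\PP$ are orthogonal.

\emph{Even norm.} Here $|R|$ is $37$ or $165$. Write $\tau=\tau_0+\Pi\tau_1$, with $\tau_0$ zero or a
root. For $v\in R$ we have $h(v,\tau_0)\in2\OO$. So $Z$ is the set of isotropic points orthogonal to
$\tau_0$ and $\tau_1$ modulo $\PP$. Every plane has at least five isotropic points. Hence
$r(P)\ge37+5$.

\emph{Odd norm.} Now $R$ is the set of $45$ points of a smooth Hermitian surface. It has $27$ lines,
each with five points, three through each point, and no triangles. We must show that $|Z|\ge10$. The
set $Z$ has three properties.
\begin{description}
\item[(a)] Each of the $27$ lines meets $Z$ in an even number of points. Indeed, its five roots are
orthogonal, so their numbers $|h(v,\tau)|^2$ add up to $2h(\tau,\tau)\equiv2\pmod4$. A term is $0$
modulo $4$ if $v\in Z$, and $2$ modulo $4$ if not.
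\item[(b)] If two distinct roots of $Z$ are not orthogonal, the third isotropic point on their secant
is in $Z$. Indeed, it is the reflection of one root in the other.
\item[(c)] $Z$ is not empty. The nine roots of a smooth plane section of $R$ arise from three of them
by reflections. On the span of these three, $\varphi\mapsto h(\varphi,\tau)\Pi^{-1}$ modulo $\PP$ is a
linear form. It vanishes on a line of the plane, and that line has an isotropic point.
\end{description}

Suppose that $|Z|\le9$. By (a), four points of $Z$ on a line would force eight more. So orthogonality
makes $Z$ a cubic graph without triangles, and $|Z|$ is $6$ or $8$. By (b), the number of
non-orthogonal pairs is divisible by three, whereas it is $16$ when $|Z|=8$. So $Z$ consists of two
mutually orthogonal triples. They span a lattice $M$ whose Gram matrix has two blocks
$\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, so that $3M^*\subset M$.

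Let $\OO\tau'$ be the orthogonal complement of $M$ in $U$. Then $3U\subset M\oplus\OO\tau'$. Applying
this to a vector $\varphi$ with $h(\varphi,\tau')=1$ shows that the norm of $\tau'$ divides $3$, so it
is $3$. Applying it to $\tau$, and using $h(M,\tau)\subset2\OO$, gives $\tau\equiv u\tau'\pmod{2U}$ with
$u\in\OO\setminus\PP$. On each of the $27$ lines, the five even numbers $|h(v,\tau')|^2$ add up to $6$,
so at least two vanish. Hence $|Z|\ge27\cdot2/3=18$, a contradiction.
\end{proof}

\section{The curve of genus 26}\label{sec:fano}

\subsection{The Fano surface of the Fermat cubic}\label{sec:surface}

Let $Y\subset\mathbb{P}^4$ be the cubic $\sum x_i^3=0$ over $k$, and let $S$ be its variety of lines.
As $Y$ is a Hermitian variety, the group $G=PSU_5(2)$ acts on $Y$ and $S$. There are $165$ rational
points and $297$ rational lines on $Y$.

\begin{fact}[\cite{AK}, \cite{CG}]\label{f:fano}
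For a family of smooth cubic threefolds, the lines form a smooth family of absolutely irreducible
surfaces. The canonical class $K$ of such a surface is the Pl\"ucker class, and $K^2=45$. In
characteristic zero, its $H^1$ is the $H^3(1)$ of the cubic, and its Albanese variety is a principally
polarized fivefold. The differences of points of the surface form a theta divisor, whose class pulls
back to $\frac23K$.
\end{fact}

The following curves and fibrations are known; see \cite{Roulleau} and, in characteristic two,
\cite{Cheng}. For $v\in Y(k)$, the tangent hyperplane $v^\perp$ cuts $Y$ in a cone over the Fermat plane
cubic. So the lines through $v$ form a curve $B_v\cong E$ on $S$. As a plane cubic, it has its nine
rational points as flexes. Sending a general line to the line through $v$ that meets it extends to a
morphism $\gamma_v:S\to B_v$. This morphism is constant on $B_w$ for $w\in v^\perp$, $w\ne v$.

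We have $K\cdot B_v=3$ and $B_v^2=-3$. For a rational line $\ell$, the five curves $B_v$ with
$v\in\ell(k)$ meet only at $\ell$. They have distinct tangents there, because a non-zero section of the
normal bundle of $\ell$ has at most one zero. So they use all five rational tangent directions. Their
sum $C_\ell$ has $C_\ell^2=5$ and $K\cdot C_\ell=15$. By the Hodge index theorem its numerical class
is $C=K/3$. In particular $C\cdot B_v=1$ for all $v$.

Lift $Y$ to the Witt vectors of $k$. The Albanese variety of the generic Fano surface has good
reduction, and the Albanese map extends by the N\'eron mapping property. The reduction has Frobenius
$-2$, because $\#Y(k)=85+10\cdot8$. Its theta divisor is the image of $S\times S$, so it is irreducible,
and its lattice has no vector of norm $1$. By Fact \ref{f:lat} the lattice is $U_5$. We thus obtain a
$k$-morphism
\[
\alpha:S\to A,\qquad \alpha(S)-\alpha(S)=\Theta,\qquad \alpha^*\Theta\equiv2C.
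\]
Since $\alpha^*\Theta\cdot B_v=2$, the map $\alpha$ sends $B_v$ isomorphically onto a translate of the
elliptic curve of some root. We denote that root by $v$ as well.

\begin{claim}\label{cl:inj}
If $y\ne y'$ are geometric points of $S$ with $\alpha(y)-\alpha(y')\in E_v$, then $y,y'\in B_v$.
\end{claim}

\begin{proof}
By smooth proper base change, $\mathrm{Alb}(S)\to A$ is an isogeny of $2$-power degree. It is bijective
on geometric points, as $A$ is supersingular. So $\gamma_w(y)=\gamma_w(y')$ whenever $\gamma_w$ is
constant on $B_v$. Thus each of the $36$ rational points $w\ne v$ of $Y\cap v^\perp$ lies on a line of
$Y$ that meets both $y$ and $y'$. All such lines lie, together with $y$ and $y'$, in one hyperplane.
This is the span of $y$ and $y'$ if they are skew, and the tangent hyperplane at $y\cap y'$ if not. The
$36$ points span $v^\perp$. So $y$ and $y'$ lie on the cone $Y\cap v^\perp$.
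\end{proof}

In particular distinct points $v$ give distinct roots, so every root occurs. At a rational line $\ell$,
the map $d\alpha$ sends the five rational directions to the five distinct directions of the $E_v$,
$v\in\ell(k)$. Its image is therefore a totally isotropic plane. This has two consequences. The five
roots $v\in\ell(k)$ are orthogonal, and $S\to A/E_v$ is unramified at $\ell$ for every $v\notin\ell$.

The fibre class $F_v$ of $v\alpha:S\to E$ has $F_v^2=0$ and $F_v\cdot B_w=|h(v,w)|^2$. Hence
$F_v\cdot B_v=F_v\cdot C=4$, and the Hodge index theorem gives
\begin{equation}\label{eq:fibre}
F_v\equiv C-B_v.
\end{equation}

\begin{claim}\label{cl:base}
Translate $\alpha$ so that $\alpha(B_v)=E_v$. If $z+E_v\subset\Theta$, then $z\in\alpha(S)+E_v$.
\end{claim}

\begin{proof}
The threefold $\Sigma=\alpha(S)+E_v$ lies in $\Theta$. The map $S\times E\to\Sigma$ given by
$\alpha+v^\dagger$ is birational, since $S\to A/E_v$ is generically injective and unramified. It pulls
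$\Theta$ back to $2C\times E+S\times2(0)+\mathcal{P}$, up to numerical equivalence. Here $\mathcal{P}$
comes from the Poincar\'e bundle on $E\times E$, so $\mathcal{P}^2\equiv-2F_v\times(0)$. Therefore
\[
\Theta^3\cdot\Sigma=3\cdot20\cdot2-3\cdot2\cdot8=72.
\]
Take a point $e\ne0$ of $E$. The proper intersection $\Theta\cap(\Theta+v^\dagger e)$ has degree
$5!=120$ and contains $\Sigma$. As $\sigma_v$ preserves $\Theta$, it also contains the scheme
$\Theta\cap v^{-1}(e)$, which has degree $2\cdot4!=48$ and does not contain $\Sigma$. Since
$72+48=120$, there are no other components. The curve $z+E_v$ lies in the intersection and not in
$v^{-1}(e)$. So it lies in $\Sigma$.
\end{proof}

\subsection{Embedding the curve}

\begin{claim}\label{cl:embed}
Every curve $X$ of type $(5,10,11)$ embeds over $k$ in $S$, with $X\equiv2C$.
\end{claim}

\begin{proof}
By Claims \ref{cl:diff}, \ref{cl:sweep} and \ref{cl:base}, we may assume that
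$\iota(X)\subset\alpha(S)+E_v$ and $\alpha(B_v)=E_v$. Let $\bar\iota$ and $\bar\alpha$ be the induced maps
to $A/E_v$. A root orthogonal to $v$ gives a map of degree $8<55$ that factors through $\bar\iota$. So
$\bar\iota(Q)\ne0$ for some $Q\in X(k)$. By Claim \ref{cl:inj} this point has a single preimage in $S$,
which is rational and not on $B_v$. As $\bar\alpha$ is proper and unramified there, it is a closed
immersion over a neighbourhood of $\bar\iota(Q)$. Hence $\bar\iota$ lifts to a $k$-morphism $f:X\to S$,
and $\alpha f=\iota+v^\dagger\psi$ for a $k$-morphism $\psi:X\to E$.

Let $n$ be the degree of $v\alpha f=v\iota+2\psi$. Complete $v$ to five orthogonal roots and use
(\ref{eq:frame}) and (\ref{eq:fibre}). We find
\[
\deg f^*C=8+n/4,\qquad \deg f^*B_v=8-3n/4.
\]
Since $f(X)\not\subset B_v$, we have $n\le10$. The parallelogram law gives
\[
\deg\psi+\deg(v\iota+\psi)=(8+n)/2\le9.
\]
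A non-constant $k$-morphism $X\to E$ has degree at least $55/9>6$. So $\psi$ or $v\iota+\psi$ is
constant. Thus $\alpha f$ is a translate of $\iota$ or of $\sigma_v\iota$, and $\deg f^*C=10$.

Let $X'=f(X)$ and let $d$ be the degree of $X\to X'$. The Jacobian of the normalization of $X'$ is an
isogeny factor of that of $X$, and it maps onto $A$. By Claim \ref{cl:a5} it has dimension $26$.
Adjunction and the Hodge index theorem give
\[
50\le X'^2+K\cdot X'\le20/d^2+30/d.
\]
So $d=1$ and equality holds throughout. Hence $X'$ is smooth and $X'\equiv2C$.
\end{proof}

\subsection{Uniqueness}

Let $\mathcal{L}\equiv2C$ be a line bundle on $S$ defined over $k$. As $\#B_v(k)=9$ is odd, there is a
unique rational line $m_v$ through $v$ with $\mathcal{L}|_{B_v}\sim2m_v$. Call the family $(m_v)$ the
\emph{marking} of $\mathcal{L}$. For a rational line $P$, let $\mu(P)$ be the number of $v$ with $m_v=P$.

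\begin{claim}\label{cl:three}
The number of markings is a power of three, at most $3^{10}$.
\end{claim}

\begin{proof}
The numerically trivial line bundles over $k$ form a finite group. The markings are a torsor under its
image in the $3$-group $\prod_v\mathrm{Pic}^0(B_v)(k)$. Fix a rational line $\ell$. It is enough to show
that the $3$-primary part injects into the product over $v\in\ell(k)$, which has order $9^5$. A
non-trivial element of the kernel gives a connected \'etale cover of $S_{\bar k}$ that splits over these
five curves. As they meet only at $\ell$, the preimage of $C_\ell$ is disconnected. But an ample divisor
on a surface is connected.
\end{proof}

For a rational line $\ell$, let $\ell(v)$ be the line of $Y$ through $v$ that meets $\ell$, with
$\ell(v)=\ell$ if $v\in\ell$. Then $C_\ell|_{B_v}\sim\ell(v)$. For $v\in\ell$ this follows from
$B_v|_{B_v}\sim-K|_{B_v}\sim-3\ell$. So the marking of $C_\ell+C_{\ell'}$ has $m_v=\ell(v)$ if
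$\ell(v)=\ell'(v)$. Otherwise $m_v$ is the third line of $Y$ in the plane of $\ell(v)$ and $\ell'(v)$.
Call this marking \emph{special} if $\ell$ and $\ell'$ are equal or skew.

\begin{claim}\label{cl:special}
There are $38313$ special markings. None is the marking of a curve $X\subset S$ as in Claim
\ref{cl:embed}.
\end{claim}

\begin{proof}
Let $X$ be such a curve. Since $N_2=N_1$, each divisor $X\cap B_v$ is a sum of two rational points. For
$P\in X(k)$ and $v\in P$, we have $m_v=P$ exactly when $X$ is tangent to $B_v$ at $P$. This holds for
exactly one $v$, so
\begin{equation}\label{eq:mu}
\mu(P)=1\qquad\text{for all }P\in X(k).
\end{equation}
For $\ell=\ell'$ we have $\mu(\ell)=5$, and every other line has $\mu=0$ or $4$. These $297$ markings are
distinct and violate (\ref{eq:mu}).

Now let $\ell,\ell'$ be skew. They span a hyperplane $H$, and $Y\cap H$ is a smooth cubic surface with
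$45$ rational points and $27$ rational lines. A rational line $P$ of $Y$ falls under one of four cases.
\begin{description}
\item[(a)] $P$ is $\ell$ or $\ell'$. Then $\mu(P)=0$.
\item[(b)] $P$ is one of the five transversals of $\ell$ and $\ell'$. Then $\mu(P)=3$.
\item[(c)] $P$ meets one of $\ell,\ell'$ in a point $v$ and is skew to the other. Then $m_w\ne P$ for
$w\ne v$. So $\mu(P)\le1$, and equality forces $P=m_v\subset H$.
\item[(d)] $P$ is skew to both. If $P\not\subset H$, only one plane through $P$ meets both $\ell$ and
$\ell'$, so $\mu(P)\le1$. If $P\subset H$, it meets three of the five disjoint transversals, and
$m_v\ne P$ at these three points. So $\mu(P)\le2$.
\end{description}
The marking thus determines the five transversals. These determine $\{\ell,\ell'\}$, as no other line
of the cubic surface meets all five. Each rational line is skew to $256$ others. So we obtain
$297\cdot256/2=38016$ further markings, and $38313$ in all.

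Suppose that $X$ has the marking of a skew pair. For each of the ten rational points $v$ of
$\ell\cup\ell'$, choose $P\in X\cap B_v$. By (\ref{eq:mu}), $P$ falls under (c) and lies in $H$. So the
number $\kappa$ of lines $P\in X(k)$ contained in $H$ is at least $10$. Each of these contributes $6$ to
$\sum_{v\in H}X\cdot B_v=90$, and every other $P\in X(k)$ contributes at least $1$. Hence
$6\kappa+(55-\kappa)\le90$ and $\kappa\le7$, a contradiction.
\end{proof}

\begin{fact}[\cite{Atlas}]\label{f:atlas}
The group $G$ has order $20736\cdot660$. Its maximal subgroups of order divisible by $11$ are isomorphic
to $PSL_2(11)$, which is simple of order $660$. A proper subgroup of $PSL_2(11)$ of order more than $12$
is $A_5$ or is non-abelian of order $55$.
\end{fact}

Since $38313>3^9$, Claim \ref{cl:three} shows that there are $3^{10}$ markings. Exactly $20736$ of them
are not special. This number is prime to $11$, so an element of order $11$ fixes a non-special marking
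$m$. The stabilizer $G_0$ of $m$ has order at least $660$. It is a proper subgroup, because the
stabilizer of a point $v$ in $G$ fixes no rational line through $v$. By Fact \ref{f:atlas},
$G_0\cong PSL_2(11)$, and the non-special markings form a single orbit. So every curve of type
$(5,10,11)$ embeds in $S$ with class $2C$ and marking $m$.

It remains to show that $S$ contains only one such curve. Two distinct ones have intersection number
$20$, and they are tangent at each common rational point. So they share at most $10$ rational points.
By (\ref{eq:mu}), all their rational points are among the at most $165$ lines $m_v$. Five curves would
need at least $5\cdot55-10\cdot10=175$ lines. So there are at most four, and $G_0$ preserves each of them.

The action on such a curve $X$ is faithful. Indeed, $G$ is transitive on the $297$ rational lines, so an
element of order $11$ fixes none. A second curve would cut an invariant divisor of degree $20$ on $X$.
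A geometric point of this divisor would have a stabilizer of order at least $33$. But a point stabilizer
on a curve in characteristic two has a normal $2$-subgroup with cyclic quotient, and Fact \ref{f:atlas}
rules this out.

Hence there is at most one curve of type $(5,10,11)$ over $\F_4$. By \cite{DE}, a model of $X(11)$ has
this type. This proves the last assertion of the theorem.

\section{Conclusion}

The bound $g\le26$ of Duursma and Enjalbert is attained by a single curve, and every other curve over
$\F_2$ with completely decomposable Jacobian has $g\le19$. This settles Problem (1). We have not settled
Problem (2). Its answer is at most $19$, and at least $12$ by the Addendum. A curve with $15<g<26$ would
have type $(4,5,7)$, $(4,6,8)$ or $(4,7,8)$, and we do not know whether these types occur.

\begin{thebibliography}{99}

\bibitem{AK} A. Altman and S. Kleiman, Foundations of the theory of Fano schemes,
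\emph{Compositio Math.} 34 (1977), 3--47.

\bibitem{Bachoc} C. Bachoc, Voisinage au sens de Kneser pour les r\'eseaux quaternioniens,
\emph{Comment. Math. Helv.} 70 (1995), 350--374.

\bibitem{Cheng} R. Cheng, $q$-bic threefolds and their surface of lines, arXiv:2402.09884.

\bibitem{CG} C. H. Clemens and P. Griffiths, The intermediate Jacobian of the cubic threefold,
\emph{Ann. of Math.} 95 (1972), 281--356.

\bibitem{Cohen} A. M. Cohen, Finite quaternionic reflection groups, \emph{J. Algebra} 64 (1980), 293--324.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
\emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DE} I. Duursma and J.-Y. Enjalbert, Bounds for completely decomposable Jacobians,
arXiv:1007.3344.

\bibitem{EHR} N. D. Elkies, E. W. Howe and C. Ritzenthaler, Genus bounds for curves with fixed Frobenius
eigenvalues, \emph{Proc. Amer. Math. Soc.} 142 (2014), 71--84.

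\bibitem{Hacon} C. D. Hacon, Singularities of pluri-theta divisors in char $p>0$, arXiv:1112.2219.

\bibitem{HL} E. W. Howe and K. E. Lauter, New methods for bounding the number of points on curves over
finite fields, arXiv:1202.6308.

\bibitem{JK} B. W. Jordan, A. G. Keeton, B. Poonen, E. M. Rains, N. Shepherd-Barron and J. T. Tate,
Abelian varieties isogenous to a power of an elliptic curve, \emph{Compositio Math.} 154 (2018), 934--959.

\bibitem{LS} K. Lauter, with an appendix by J.-P. Serre, The maximum or minimum number of rational points
on genus three curves over finite fields, \emph{Compositio Math.} 134 (2002), 87--111.

\bibitem{Ritz} C. Ritzenthaler, Automorphismes des courbes modulaires $X(n)$ en caract\'eristique $p$,
\emph{Manuscripta Math.} 109 (2002), 49--62.

\bibitem{Roulleau} X. Roulleau, Elliptic curve configurations on Fano surfaces,
\emph{Manuscripta Math.} 129 (2009), 381--399.

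\bibitem{RS} H.-G. R\"uck and H. Stichtenoth, A characterization of Hermitian function fields over finite
fields, \emph{J. Reine Angew. Math.} 457 (1994), 185--188.

\bibitem{Serre} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke
$T_p$, \emph{J. Amer. Math. Soc.} 10 (1997), 75--102.

\end{thebibliography}

\section*{Addendum: The model over $\F_2$}

Let $X$ be the curve of type $(5,10,11)$ over $\F_4$. It has a model over $\F_2$ with completely
decomposable Jacobian \cite{DE}, \cite[Section 4]{EHR}. The following claim completes the proof of the
theorem.

\begin{claim}
Any two models of $X$ over $\F_2$ are isomorphic over $\F_2$.
\end{claim}

\begin{fact}[\cite{Ritz}; see also {\cite[Section 4]{EHR}}]
The geometric automorphism group of $X(11)$ in characteristic two is $PSL_2(11)$.
\end{fact}

\begin{proof}[Proof of the claim]
By the fact, $\mathrm{Aut}_k(X)=G_0$. It has index two in the group $\Gamma$ of automorphisms of $X$ as a
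scheme over $\F_2$. Models correspond to $G_0$-conjugacy classes of involutions in
$\Gamma\setminus G_0$. The group $\Gamma$ is either $G_0\times\mathbb{Z}/2$ or $PGL_2(11)$.

In the first case $G_0$ acts over $\F_2$ on some model. The part of its Jacobian on which Frobenius has
square $-2$ has dimension five and endomorphism algebra $M_5(\Q(\sqrt{-2}))$. This algebra has no element
of order $11$, so $G_0$ acts trivially on that part. Then $X/G_0$ has genus at least five, against the
Hurwitz formula. Hence $\Gamma=PGL_2(11)$, whose involutions outside $G_0$ form a single $G_0$-conjugacy
class.
\end{proof}

The centralizer in $G_0$ of such an involution has order $10$. So the model has an automorphism of order
two defined over $\F_2$. In characteristic zero an involution of $X(11)$ has six fixed points and a
quotient of genus $12$. Reduction preserves the action on $H^1$. The quotient of the model is therefore a
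curve of genus $12$ over $\F_2$ with completely decomposable Jacobian.

\end{document}
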